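# Deciding Equality of Infinite Normal Forms with Finite Intersection Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a type-theoretic condition under which untyped λ-terms with infinite normal forms can be compared by an algorithm. A term is *bounded* when it has a possibly infinite derivation made of finitely many judgments, in a non-idempotent system where only ground hypotheses may be shared. For bounded terms we decide hereditary head normalization, equality of Böhm trees, and the two classical observational equivalences H\* and H⁺. The class contains first-order recursion with arbitrary binders, and recursion of every order with affine functional parameters. Undecidability appears if functional hypotheses may be shared, or if types may be recursive.

## 1 Introduction

The **Böhm tree** of a λ-term is obtained by computing its head normal form, then those of its arguments, and so on. A failed computation is recorded by ⊥. The term is **hereditary head-normalizing (HHN)** when no ⊥ appears. Klop asked for a type system characterizing the HHN terms. Tatsuta [19] showed that they are not recursively enumerable, which excludes a finitary answer. Vial [20] gave an infinitary one. His derivations are *rigid*: the members of an intersection carry distinct indices, so each occurrence of a type has an address.

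Such a system certifies that an infinite normal form exists. The next question is whether two terms have the *same* one, and whether one term can replace the other in every context. For finite terms, write M ≈ₕ N when, for every context C, the term C[M] has a head normal form iff C[N] has one. Define M ≈ₙ N likewise with β-normal forms. These **observational equivalences** are the theories H\* and H⁺.

Simple types do not make these questions decidable in the presence of recursion. Xiao and Sun [23] proved that equality of the trees generated by recursion schemes is undecidable at order four. On the positive side, two cases are well understood. First-order schemes, whose trees have no binders, correspond to deterministic pushdown automata (DPDA) [8], whose equivalence is decidable by Sénizergues's theorem [18]. With binders, there are algorithms for equality of unfoldings of letrec-terms [10] and for recursion at ground type [5]. Binders can be encoded in schemes [6], but that encoding raises the order.

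### Contributions

We isolate the class of **bounded** terms by a condition on rigid derivations. For this class we decide HHN, equality of Böhm trees, ≈ₕ and ≈ₙ (Theorem 14). The proof has three steps.

- The occurrences of ground types in a derivation form an acyclic graph whose unfolding is the Böhm tree, binders included. No validity condition on the derivation is needed.
- Binding is recorded by a word language that does not depend on how the graph shares subterms. For a bounded term, a DPDA accepts this language.
- Finite and infinite η-normalization can be performed on the graph, by monadic second-order (MSO) definitions.

To our knowledge, the decidability of ≈ₕ and ≈ₙ is new already for first-order recursion with binders. The result falls short of the equivalence problem for unrestricted second-order schemes, which we do not settle. Our algorithms for the three equivalences rely on Sénizergues's theorem.

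Several ingredients are borrowed. Tracks, bipositions and arguing on finite parts of a derivation come from [20]. The two ground types are the tight constants of [1], and the word *persistent* comes from [15]. Sharing only ground hypotheses follows Kanazawa's almost linear terms [13]. Following atoms through a derivation is the geometry of interaction [9], used for rigid derivations in [21] and for linear schemes in [7]. Our treatment of scopes adapts the eager scope closure of [10].

### Outline

§2 presents the ideas on examples. §3 defines bounded terms. §4 extracts the graph of a derivation and proves it correct. §5 reduces α-equivalence to DPDA equivalence. §6 treats η and proves the main theorem. The appendix shows that neither restriction on derivations can be dropped.

## 2 Informal Discussion

### 2.1 Consuming and persistent constructors

Write μF.N for a recursive definition, and let

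t = μF. λr. λx. c r (F (r x)).

The Böhm tree of t e is

λx₁. c e (λx₂. c (e x₁) (λx₃. c (e x₁ x₂) (…))).

It is not regular, and its subtrees have unboundedly many free variables.

Reduction consumes the abstraction λr and the applications of F. All the other constructors persist in the result. We type the former with an arrow. We type the latter with two ground types, 𝗇 for neutral terms and 𝗅 for abstractions. Every copy of F then has type (𝗇) → 𝗅, so finitely many judgments suffice.

An occurrence of 𝗇 or 𝗅 can be read as a request for the next constructor of the result. Consuming rules pass the request on, and a persistent rule answers it. The address of the request in the derivation will be the stack of a DPDA.

### 2.2 Binders and η

It is tempting to treat the pointer from a variable to its binder as one more edge, and to compare graphs by bisimulation. This is unsound. It identifies the distinct trees

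λx₁. x₁ (λx₂. x₂ (λx₃. x₃ …)) and λx₁. x₁ (λx₂. x₁ (λx₃. x₁ …)).

We instead let *every* node point to the innermost binder of a variable that is free at that node. In the first tree no abstraction has such a pointer. In the second, all but the first do.

Equality of Böhm trees is also finer than observational equivalence. Wadsworth's term J = μF.λx.λy. x (F y) is bounded, and J ≈ₕ λx.x although J ≉ₙ λx.x. Deciding such facts requires recognizing infinite η-expansions anywhere in an infinite tree.

## 3 A Rigid System with Finite Types

### 3.1 Terms

**Terms** are possibly infinite trees built from variables, abstractions and applications, with finitely many free variables. Positions are words over {0,1,2}, where 0 leads to the body of an abstraction, and 1 and 2 to the two sides of an application. A term is **regular** if, written with named variables, it has finitely many subterms. It is then given by a finite graph. Reduction and Böhm trees are considered up to α-equivalence.

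A **weak head step** is (λx.r) s u₁…uₖ → r[s/x] u₁…uₖ. A **head step** is a weak head step under finitely many initial abstractions. If head reduction of t reaches λx₁…xₚ. y t₁…t_q, then

BT(t) = λx₁…xₚ. y BT(t₁)…BT(t_q).

Otherwise BT(t) = ⊥. We view BT(t) as a term with a constant ⊥.

A **μ-term** is a finite term that may also use the binder μF.N, where N is an abstraction or an application. Bound names are chosen distinct from each other and from free names. Repeatedly replacing μF.N by N[μF.N/F] causes no capture, and yields a regular term called the **unfolding**.

We also read μF.N as the ordinary term Θ(λF.N), where Θ is Turing's fixed point combinator. This term strongly converges to the unfolding, so the two have the same Böhm tree [14].

### 3.2 Types and derivations

Types are **finite** and are generated by

A, B ::= 𝗇 | 𝗅 | (Aₖ)_{k∈K} → B,

where K is a finite set of natural numbers called **tracks**. The types 𝗇 and 𝗅 are **ground**, and g ranges over them. We write A → B when K = {0}. A **context** is a finite set of declarations xᵏ : A, with at most one for each pair (x,k).

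**Derivations** are possibly infinite trees built from the following rules.

$$
\frac{(x^k:A)\in\Gamma}{\Gamma\vdash x:A}\ (\mathrm{ax})
\qquad
\frac{\Gamma',\,(x^k:A_k)_{k\in K}\vdash t:B}{\Gamma\vdash\lambda x.t:(A_k)_{k\in K}\to B}\ (\mathrm{abs})
$$

$$
\frac{\Gamma'\vdash t:(A_k)_{k\in K}\to B\qquad(\Gamma_k\vdash u:A_k)_{k\in K}}{\Gamma\vdash t\,u:B}\ (\mathrm{app})
$$

$$
\frac{\Gamma',\,x^0:\mathsf n\vdash t:g}{\Gamma\vdash\lambda x.t:\mathsf l}\ (\mathrm{abs_p})
\qquad
\frac{\Gamma'\vdash t:\mathsf n\qquad\Gamma''\vdash u:g}{\Gamma\vdash t\,u:\mathsf n}\ (\mathrm{app_p})
$$

The track used by an axiom is part of the rule instance. The contexts Γ′, Γ″ and Γₖ are subsets of Γ, and their declarations are said to be **inherited**. In the two abstraction rules, Γ′ does not declare x.

**Sharing constraint.** A declaration of arrow type is inherited by at most one premise.

Thus a variable may be used at several arrow types, but each use needs its own track. Ground declarations are shared freely.

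A derivation is **tight** if its conclusion has a ground type and only declarations of the form x⁰ : 𝗇. It is **bounded** if it contains finitely many distinct judgments.

**Definition 1.** A regular term is **bounded** if it has a bounded tight derivation. A finite term is also called bounded if it is β-convertible to a μ-term whose unfolding has such a derivation.

Given a bounded derivation, choose for each of its judgments one rule instance of the derivation that concludes it. This finite **table** unfolds to a derivation with the same conclusion. Tables and β-conversions can be enumerated and checked. Hence a table can be computed from any bounded term.

### 3.3 Examples of bounded terms

**Lemma 2.** Let M be a μ-term. Assign to each variable and each subterm occurrence one type built from 𝗇, 𝗅 and A → B. Assume that:

1. contexts aside, these types obey the rules, and F, N and μF.N have the same type;
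2. M has a ground type, and its free variables have type 𝗇;
3. each λ-bound variable of arrow type occurs at most once and is free in no subterm μF.N.

Then M is bounded.

*Proof.* Copy the types to the unfolding, and let each premise inherit exactly those declarations whose variable is free in it. Unfolding a recursion variable only introduces free variables that are free in some μ-subterm. By (3), the sharing constraint therefore holds. There are finitely many subterms, variables and types, hence finitely many judgments. ∎

Consider now the simply typed λY-calculus, with ground type o and free variables of any type.

**Proposition 3.** In each of the following cases, one can compute from M a bounded term whose Böhm tree is the η-long Böhm tree of M.

(a) M uses Y only at types o → … → o → o, with k ≥ 0 arguments.

(b) M is a simply typed μ-term of any order, in which each λ-bound variable of functional type occurs at most once and is free in no μ-subterm.

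*Proof.* (a) Take the η-long β-normal form of M, treating Y as a constant. Each Y occurs as Y (λF y₁…yₖ. B) B₁…Bₖ, and each F has k arguments. Write this as (μF.λy₁…yₖ.B) B₁…Bₖ, replacing B by (λz.z)B when k = 0.

Give type 𝗇 to all variables other than the recursion variables. Use (abs) and (app) for the abstractions λyᵢ and λz, and for the applications of F, of μ-subterms and of λz.z. Use the persistent rules elsewhere. Lemma 2 applies.

(b) Define η-expansions by in_o N = out_o N = N and

in_{σ→τ} N = λy. in_τ (N (out_σ y)), out_{σ→τ} N = λx. out_τ (N (in_σ x)).

Let τ\* be τ with 𝗇 in place of o. If N has type 𝗇, then in_τ N has type τ\*. If N has type τ\*, then out_τ N has a ground type. In these typings x has type 𝗇, and y occurs once.

Replace each free variable z : σ of M by in_σ z, and apply out at the type of M. The Böhm tree of the result is the η-long Böhm tree of M, and Lemma 2 applies. ∎

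The class is not confined to simply typable terms. For instance, every normalizing term is bounded, since (ax) and the persistent rules type every normal form.

## 4 Dynamics

Fix a tight derivation P of a term t. Boundedness is not used before Proposition 9.

### 4.1 Threads

A **biposition** is an occurrence of a ground type in a judgment at some position of P. The right-hand type of the conclusion of P is the **root biposition**.

In each rule instance, certain type occurrences **supply** other occurrences of the same type.

- A declaration of the conclusion supplies each of its inherited copies.
- In (ax), the declaration used supplies the right-hand type.
- In (abs), Aₖ in the conclusion supplies the new declaration xᵏ : Aₖ. The type B of the premise supplies B in the conclusion.
- In (app), the type of the k-th argument premise supplies Aₖ in the function premise. The occurrence of B in the function premise supplies the type of the conclusion.

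When an occurrence (Sₖ)ₖ → S supplies an occurrence (Tₖ)ₖ → T, we also say that S supplies T and that each Tₖ supplies Sₖ. When a biposition p′ supplies a biposition p, we draw a **link** p → p′.

Call a biposition *positive* if it occurs positively in a right-hand type or negatively in a declared type, and *negative* otherwise. By inspection, each link of a rule leaves a positive biposition of its conclusion or a negative biposition of a premise. By the sharing constraint, the only bipositions involved in several links of one rule are ground declarations of its conclusion, and these are negative. So **at most one link leaves each biposition**. The maximal sequence of links from p is the **thread** of p.

The following bipositions have no outgoing link, and are called **nodes**.

- The right-hand type of the conclusion of an (absₚ) is a **λ-node** b. The new declaration in its premise is a **variable node** v_b, with pointer β(v_b) = b.
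- The right-hand type of the conclusion of an (appₚ) is an **@-node**.
- A declaration in the conclusion of P is a variable node, labelled by the name of its variable.

The **value** of p is the node at which its thread ends, or ⊥ if there is none. Linked bipositions have equal values.

For a λ-node b, let b·0 be the value of the right-hand type of its premise. Define a·1 and a·2 likewise from the two premises of an @-node a. These are the **edges**. Links preserve the ground type, so **a·1 is never a λ-node**.

The **spine** of a value c is obtained by following the edges 0 and 1 from c. We call c **solvable** if its spine ends at a variable node. The spine then has the form

b₁, …, bₚ, a_q, …, a₁, v,

with λ-nodes bᵢ and @-nodes aⱼ. The **head** of c is v, and its j-th **argument** is cʲ = aⱼ·2.

### 4.2 Finite parts of a derivation

Let Λ be the set of all terms. A subset of Λ is **saturated** if it is closed under weak head expansion.

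**Lemma 4.** Assign a saturated set I(p) to each biposition p, with I(p) = Λ for all but finitely many p. Assume that:

1. I(p′) ⊆ I(p) whenever p → p′;
2. I(v) contains all variables when v is a variable node;
3. for each λ-node b whose premise has right-hand biposition p₀, s ∈ I(p₀) implies λy.s ∈ I(b) for every y;
4. for each @-node a whose premises have right-hand bipositions p₁ and p₂, s ∈ I(p₁) and u ∈ I(p₂) imply s u ∈ I(a).

Then t belongs to the set assigned to the root biposition.

*Proof.* Extend I to type occurrences by

I((Aₖ)ₖ → B) = { s | s u ∈ I(B) for all u ∈ ⋂ₖ I(Aₖ) }.

These sets are saturated. By (1) and induction on types, I(S) ⊆ I(T) whenever S supplies T.

Call a judgment Γ ⊢ s : B at a position of P *true* if sσ ∈ I(B) for every substitution σ such that σ(x) ∈ I(A) for all xᵏ : A in Γ. Such a σ also satisfies the inherited declarations of every premise.

Each rule preserves truth. For (ax) and (app), this follows from the inclusions above. For (abs), let u ∈ ⋂ₖ I(Aₖ). The term ((λx.s)σ) u reduces by a weak head step to s(σ[x↦u]), which belongs to I(B) by the premise. We conclude by saturation. For (absₚ), extend σ by a fresh variable and use (2) and (3). For (appₚ), use (4).

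If the final ground occurrence of B is assigned Λ, then I(B) = Λ and the judgment is true. So all judgments beyond some height in P are true. Induction from this height down to the conclusion shows that the conclusion is true. By (2), we may apply it to the identity substitution. ∎

**Lemma 5.** No cycle of edges is reachable from the value of the root biposition.

*Proof.* Otherwise, choose a finite set of edges consisting of such a cycle and a path leading to it. Let D be the union of the thread of the root biposition and the threads defining these edges. Then D is finite and closed under links. Put I(p) = ∅ for p ∈ D, and I(p) = Λ otherwise.

Every node in D has a chosen outgoing edge. So it is not a variable node, and one of its premises has its right-hand biposition in D. All the hypotheses of Lemma 4 hold, and we get t ∈ ∅. ∎

**Lemma 6 (Progress).** Let c₀ be the value of the root biposition, and let cᵢ₊₁ be the jᵢ-th argument of cᵢ for i < m. If c₀, …, cₘ are solvable, then the successive arguments j₀, …, jₘ₋₁ lead in BT(t) to a subtree other than ⊥.

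*Proof.* Let H be the finite graph formed by the spines of the cᵢ and the chosen argument edges. It is acyclic by Lemma 5. By recursion on H, let R(c) be the set of terms that reduce by weak head steps to:

- a variable, if c is a variable node;
- some λy.s with s ∈ R(c·0), if c is a λ-node;
- some s u with s ∈ R(c·1), if c is an @-node, where we also require u ∈ R(c·2) when edge 2 of c is in H.

These sets are saturated and invariant under permutations of variables. Let D be the union of the thread of the root biposition and the threads defining the edges of H. Put I(p) = R(c) when p ∈ D has value c, and I(p) = Λ outside D. Lemma 4 gives t ∈ R(c₀).

By induction on the spine of c, every member of R(c) head-reduces to some λx₁…xₚ. y s₁…s_q, where p and q count the λ-nodes and @-nodes of that spine. Moreover sⱼ ∈ R(cʲ) whenever the edge to that argument is in H. In this induction, only weak head steps are used when p = 0, so these steps remain head steps when an argument is added. Apply this statement successively to c₀, …, cₘ. ∎

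### 4.3 Subject reduction

Replace each biposition of P by its value. Supplier and supplied types remain equal. We obtain a derivation in the **value system**, whose ground types are the values. This system has the rules (ax), (abs) and (app), and the following rules for each λ-node b and each @-node a:

$$
\frac{\Gamma',\,x^0:v_b\vdash s:b\cdot0}{\Gamma\vdash\lambda x.s:b}
\qquad
\frac{\Gamma'\vdash s:a\cdot1\qquad\Gamma''\vdash u:a\cdot2}{\Gamma\vdash s\,u:a}.
$$

We impose no sharing constraint on the value system. After renaming bound variables, we may therefore let every premise inherit the whole context.

**Lemma 7.** Suppose Δ ⊢ s : c in the value system, where c is a value, and Δ gives each of its variables a single type, which is a variable node. Suppose s head-reduces to λx₁…xₚ. y s₁…s_q.

Then c is solvable, with a spine b₁, …, bₚ, a_q, …, a₁, v. Moreover, if Δ′ extends Δ by the declarations xᵢ⁰ : v_{bᵢ}, then Δ′ gives y the type v, and Δ′ ⊢ sⱼ : cʲ for all j.

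*Proof.* We first show that head steps preserve typing. Each rule types the body of an abstraction, or the left side of an application, in exactly one premise. So the head redex (λx.r) u is typed by a subderivation.

The type of an abstraction is an arrow or a λ-node, whereas a·1 is neither. Hence the redex is typed by (app) over (abs). In the derivation for r, replace each axiom on xᵏ by the k-th argument derivation, with its context enlarged. Substituting u for x in the subjects and deleting the declarations of x gives a derivation for r[u/x], with the same type.

It remains to invert a derivation of the head normal form. Since c is ground, the p abstractions are typed by persistent rules. By induction on j, the term y s₁…sⱼ has no arrow type in Δ′. So the q applications are typed by persistent rules too. Reading off these rules gives the claim. ∎

### 4.4 The graph of a term

A **λ-graph** is a rooted graph whose nodes have one of the following labels:

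- λ, with an outgoing edge 0;
- @, with outgoing edges 1 and 2;
- ⊥, or one of finitely many variable names;
- *var*, with a pointer β to a λ-node.

Pointers are not counted as edges. The edges must form no cycle, and every node must be reachable from the root by edges. We write c ≼ c′ when there is a possibly empty path of edges from c to c′.

**Definition 8.** A λ-graph **presents** a Böhm tree T if there is a map h from the positions of T to its nodes such that:

- h preserves the root, the edges and the labels, where bound occurrences are labelled *var*;
- β(h(w)) = h(u) whenever the occurrence w is bound at u.

A λ-graph is **definable** if its nodes are words over a finite alphabet Σ, and its nodes, root, labels, edges and pointers are MSO-definable in the tree Σ\*.

Two properties of h will be used repeatedly. Every path from h(u) lifts to a path from u, because labels determine outgoing edges. Also, **h is injective on each branch of T**, by acyclicity.

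**Proposition 9.** From a bounded term one can compute a definable λ-graph presenting its Böhm tree.

*Proof.* Find a table, and let P be its unfolding and t its subject. Take the graph of §4.1, rooted at the value of the root biposition. Replace all unsolvable values by a single node ⊥, and keep the reachable part. It is acyclic by Lemma 5.

We construct h while computing BT(t). When the computation reaches a term s, we have a value c, reached from the root through the corresponding arguments. We also have a judgment Δ ⊢ s : c of the value system. Here Δ gives a variable bound at position u the type v_{h(u)}, and gives a free variable its own node. This holds initially.

If c is unsolvable, then s has no head normal form by Lemma 7, and we map its position to ⊥. If c is solvable, then s has a head normal form by Lemma 6. Lemma 7 then matches its constructors with the spine of c, gives the correct name or pointer for its head variable, and provides the judgments for its arguments. So the graph presents BT(t).

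Encode a biposition by its position in P, followed by a letter naming an occurrence in a judgment of the table. Encode ⊥ by the empty word. A finite automaton computes the rule instance at each position of P. Links join bipositions of the same or adjacent judgments, and are determined by the table. Hence links are MSO-definable. MSO is closed under transitive closure of binary relations, so values, solvability and reachability are definable too. ∎

## 5 Scopes and Pushdown Automata

### 5.1 The language of a Böhm tree

For a position u of a Böhm tree T, let Sc(u) be the set of positions that bind a variable occurring free in the subtree at u. They are strict ancestors of u. Let u↑ be the deepest of them, undefined if Sc(u) is empty.

A word π over {0,1,2,↑} describes a walk from the root. Let L(T) be the set of words πℓ such that this walk is defined and ends at a position labelled ℓ. Abstractions are labelled λ and bound occurrences *var*, so L(T) is invariant under α-equivalence.

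**Lemma 10.** L(T) determines T up to α-equivalence.

*Proof.* The language determines the positions and their labels. It also determines, for each position u, the number d(u) of times that ↑ can be iterated from u. It remains to recover the binders.

Let the occurrence w be bound at u. Then w↑ = u, so d(w) = d(u) + 1. We claim that every position z with u < z ≤ w reaches u by one or more ↑ moves. Argue by induction on the depth of z. Since u ∈ Sc(z), the position z↑ is defined and u ≤ z↑ < z. Either z↑ = u, or the induction hypothesis applies to z↑.

Hence d(z) ≥ d(w) for all such z. So u is the nearest ancestor of w at which d is smaller than d(w). ∎

In a λ-graph, put

Sc(c) = { β(v) | v is labelled *var*, c ≼ v, and not c ≼ β(v) }.

Let c↑ be the ≼-greatest element of Sc(c), when there is one.

**Lemma 11.** If a λ-graph presents T through h, then h(Sc(u)) = Sc(h(u)). Moreover h(u↑) = h(u)↑, and one side is defined exactly when the other is.

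*Proof.* Let u′ ∈ Sc(u) bind an occurrence w ≥ u. Then h(u) ≼ h(w) and β(h(w)) = h(u′). There is a nonempty path from h(u′) to h(u), so acyclicity excludes h(u) ≼ h(u′). Hence h(u′) ∈ Sc(h(u)).

Conversely, let v witness that β(v) ∈ Sc(h(u)). Lift a path from h(u) to v, obtaining an occurrence w ≥ u. Its binder u′ is comparable with u, and h(u′) = β(v). If u ≤ u′, then h(u) ≼ β(v), which is excluded. So u′ ∈ Sc(u).

Finally, Sc(u) lies on one branch, and on a branch h preserves and reflects the order. ∎

Thus L(T) can be read on any λ-graph presenting T, whatever that graph shares.

### 5.2 The automaton

We use three known theorems.

- **[17]** The MSO theory of the tree Σ\* is decidable, and its definable subsets are effectively regular.
- **[16, 4]** Every binary relation MSO-definable in Σ\* is effectively a finite union of relations { (wu, wv) | w ∈ W, u ∈ U, v ∈ V }, with W, U and V regular.
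- **[18]** It is decidable whether two DPDA accept the same language.

**Proposition 12.** From a definable λ-graph presenting T, one can compute a DPDA accepting L(T). Hence α-equivalence of Böhm trees presented by definable λ-graphs is decidable.

*Proof.* The moves 0, 1, 2 and ↑ are definable partial functions on Σ\*. Decompose each as above, discarding empty components. Since a move is a function, each remaining V consists of a single word v.

The automaton keeps the current node on its stack, last letter on top. It starts with the root. Along with each prefix, it stores the states of finite automata for all the languages W and WU, and for the sets of nodes carrying each label. It can thus test whether its stack belongs to any of these languages.

On reading a move, it selects the first component of that move whose language WU contains the stack, and rejects if there is none. It then pops letters, running a finite automaton for the mirror image of U. It stops as soon as the popped suffix is in U and the remaining stack is in W, which must happen. It then pushes v. The old and new stacks are related by the selected component, so the new stack is the result of the move.

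On reading a label, it accepts if the current node has this label, and it rejects any further input. By Lemma 11 the accepted language is L(T). The last assertion follows from Lemma 10 and [18]. ∎

## 6 Extensional Normal Forms and Decidability

### 6.1 Two η-normal forms

An **η-expansion of x** is a Böhm tree λz₁…zₚ. x T₁…Tₚ, with p ≥ 0, where x is not among the zᵢ and each Tᵢ is an η-expansion of zᵢ. This definition can be read inductively, giving the *finite* expansions, or coinductively, giving *all* expansions. Fix one of the two readings.

A tree is **contractible** if it has the form λz₁…zₚ. R T₁…Tₚ with p ≥ 1, where each Tᵢ is an η-expansion of zᵢ and no zᵢ is free in R. We call R its **remainder**. It is not an abstraction.

Define η(T) corecursively. If T is contractible with remainder R, then η(T) = η(R). Otherwise, keep the root constructor of T and apply η to its immediate subtrees. At each head normal form, this removes as many final abstraction and argument pairs as possible. Write η_fin and η_∞ for the two readings.

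We use the theorems of Hyland and Wadsworth [11, 12, 22], in the formulation by normal forms given in [2] (see also [3, §§10.2, 16.2]). For finite terms M and N:

M ≈ₕ N iff η_∞(BT(M)) = η_∞(BT(N)),

M ≈ₙ N iff η_fin(BT(M)) = η_fin(BT(N)).

### 6.2 Normalizing the graph

**Proposition 13.** From a definable λ-graph presenting T, one can compute definable λ-graphs presenting η_fin(T) and η_∞(T).

*Proof.* Let h be the presenting map. Every node c not labelled ⊥ has a finite spine b₁, …, bₚ, a_q, …, a₁, v, because T is a Böhm tree.

*Recognizing expansions.* Given a set X of nodes, call c **X-matched** if p ≤ q and, for 1 ≤ i ≤ p, the argument c^{q−p+i} belongs to X and has a head whose pointer is bᵢ. Let Φ(X) be the set of X-matched nodes such that p = q and v does not point to any bᵢ.

Define Φ_T on sets of positions of T in the same way. The least fixed point of Φ_T is the set of positions of finite η-expansions. Its greatest fixed point is the set of positions of all η-expansions.

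Each pointer test in these definitions compares two ancestors of one variable occurrence. Since h is injective on branches, the test has the same outcome in T and in the graph. Therefore

Φ_T(h⁻¹X) = h⁻¹Φ(X).

Both operators are monotone, and membership of a point in their result depends on finitely many points of X. So their least fixed points are the unions of their finite iterates from the empty set. Likewise, their greatest fixed points are the intersections of their finite iterates from the full set. It follows that h⁻¹ carries each extremal fixed point of Φ to the corresponding one of Φ_T. Let E be the least or the greatest fixed point of Φ, according to the chosen reading.

*Contracting.* Call c contractible if p ≥ 1, c is E-matched, and no bᵢ belongs to Sc(r), where r = c·0ᵖ1ᵖ. Put ρ(c) = r in this case, and ρ(c) = c for all other nodes. By Lemma 11 and injectivity on branches, the subtree at u is contractible iff h(u) is. In that case h sends the position of its remainder to ρ(h(u)).

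Apply ρ to the root and to the target of every edge. Keep the labels and pointers, and restrict to the reachable part. Each new edge is a nonempty path of old edges, so the new graph is acyclic.

Every position of η(T) originates from a position of T. Contraction removes a binder only together with all of its occurrences, so this origin map preserves binding. Its composite with h shows that the new graph presents η(T).

*Definability.* The spine of c is a definable set, linearly ordered by ≼. The node c is X-matched iff there is an initial segment S of the @-nodes of its spine such that:

- a·2 ∈ X for all a ∈ S;
- the map a ↦ β(head(a·2)) is an order-reversing bijection from S onto the λ-nodes of the spine.

This map is itself definable, so the condition is an MSO formula and requires no counting. The equation p = q says that S contains all the @-nodes of the spine. The node r is the first node of the spine that is neither a λ-node nor in S. Least and greatest fixed points of a definable monotone operator on sets are definable. Hence E, ρ and the new graph are definable. ∎

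### 6.3 The decision procedures

**Theorem 14.** There are algorithms which, given bounded terms M and N, decide:

1. whether M is hereditary head-normalizing;
2. whether BT(M) = BT(N);
3. when M and N are finite, whether M ≈ₕ N and whether M ≈ₙ N.

No derivation needs to be supplied.

*Proof.* Compute definable λ-graphs by Proposition 9. The term M is HHN iff its graph has no node labelled ⊥. This is an MSO sentence, so it is decidable. Item 2 follows from Proposition 12. For item 3, apply Proposition 13, then Proposition 12, and use the characterizations of §6.1. ∎

**Corollary 15.** Equality of η-long Böhm trees is decidable for the λY-terms of Proposition 3.

For example, the types of F_ω with equirecursive operators are λY-terms, with the quantifiers as higher-order constants. Suppose two types are identified when their η-long Böhm trees agree. Then type equivalence is decidable for recursion at all kinds ∗ → … → ∗, with quantification over arbitrary kinds. The algorithm of [5] treats recursion at kind ∗.

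## 7 Conclusion

A rigid derivation describes the infinite normal form of its subject, including its binders. When the derivation has finitely many judgments, this description is effective enough to decide productivity, equality and observational equivalence.

Every first-order scheme is bounded, so by [8] our equality problem is interreducible with DPDA equivalence. The bounded HHN terms form a recursively enumerable set, so by [19] they do not exhaust the HHN terms.

A natural next step is to let the two premises of (appₚ) share functional hypotheses, as in the linear-additive schemes of [7]. A thread must then remember which premise it came from, and our single-stack construction no longer applies.

## Appendix: The Two Restrictions

**Proposition 16.**

(a) Without the sharing constraint, equality of Böhm trees, ≈ₕ and ≈ₙ are undecidable for bounded terms.

(b) If the sharing constraint is kept but types may be regular infinite trees, HHN is undecidable for bounded terms.

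*Proof.* (a) Every recursion scheme can be written as a simply typed μ-term of ground type, with its terminals as free variables. Without the sharing constraint, the proof of Proposition 3(b) applies to every such term. The generated trees have no binders, so the three equivalences coincide on these terms. Equality of these trees is undecidable [23, Theorem 1.1].

(b) Let A be the regular type satisfying

A = (A → A → 𝗇) → (A → 𝗇) → A → 𝗇.

Put Z = λs z m. z m and S(x) = λs z m. s x m. Then Z has type A, and so does S(x) when x has type A. Given a two-counter machine, define a regular term Fᵢ : A → A → 𝗇 for each instruction i.

| Instruction i | Equation |
|---|---|
| increment the first counter, go to j | Fᵢ = λx y. Fⱼ S(x) y |
| increment the second counter, go to j | Fᵢ = λx y. Fⱼ x S(y) |
| decrement the first and go to j, or go to k if it is zero | Fᵢ = λx y. x (λp m. Fⱼ p m) (λm. Fₖ Z m) y |
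| decrement the second and go to j, or go to k if it is zero | Fᵢ = λx y. y (λp m. Fⱼ m p) (λm. Fₖ m Z) x |
| halt | Fᵢ = λx y. e |

Each bound variable occurs at most once, and the only possible free variable of Fᵢ is e : 𝗇. So F₁ Z Z has a tight derivation with finitely many judgments that satisfies the sharing constraint. Its head reduction simulates the machine. Its Böhm tree is e if the machine halts from zero counters, and ⊥ otherwise. ∎
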